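\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}

\title[Explicit Controls]{Quantitative Approximation for the Fractional Heat Equation by Explicit Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the bound of R\"uland and Salo on the \emph{cost} of approximating a function by solutions of the fractional heat equation. The control is a finite combination of derivatives of one bump function, and its size is estimated by means of two differentiation formulas for the kernel $|x|^{-n-2s}$. Neither the Caffarelli--Silvestre extension nor any unique continuation result is used. The proof also shows that the exponent in the bound may be taken to be any number larger than one.
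\end{abstract}

\maketitle

\section{Introduction}

This note concerns the size of the exterior data which are needed to bring a solution of the fractional heat equation close to a prescribed function. Let $n\geq 1$, $s\in(0,1)$, $I=(-1,1)$ and $Q=B_1\times I$, where $B_r\subset\R^n$ is the open ball of radius $r$ about the origin. Let $W\subset\R^n$ be nonempty, open and bounded, with $\overline W\cap\overline B_1=\emptyset$. For a \emph{control} $f\in L^2(I,C_c^\infty(W))$ we write $P_sf=u|_Q$, where
\begin{equation}\label{eq:main}
\begin{split}
(\p_t+(-\D)^s)u&=0 \mbox{ in } Q,\\
u&=f \mbox{ in } (\R^n\setminus\overline B_1)\times I,\\
u&=0 \mbox{ in } B_1\times\{-1\}.
\end{split}
\end{equation}

Dipierro, Savin and Valdinoci \cite{DSV} discovered that solutions of the fractional heat equation locally approximate arbitrary functions. R\"uland and Salo \cite[Theorem 1]{RS} made this quantitative: an error $\epsilon$ can be achieved by a control whose norm is at most exponential in a power of $1/\epsilon$. Following Fern\'andez-Cara and Zuazua \cite{FZ}, they obtain the control from the minimizer of
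\begin{equation}\label{eq:J}
\J(v)=\frac12\|\eta(-\D)^s\varphi\|_{L^2(W\times I)}^2+\epsilon\|v\|_{L^2(Q)}-(h,v)_{L^2(Q)},\qquad v\in L^2(Q).
\end{equation}
Here $h$ is the target and $\varphi$ solves the adjoint problem
\begin{equation}\label{eq:dual}
(-\p_t+(-\D)^s)\varphi=v \mbox{ in } Q,\qquad
\varphi=0 \mbox{ in } (\R^n\setminus\overline B_1)\times I,\qquad \varphi(\cdot,1)=0.
\end{equation}
The cutoff $\eta\in C_c^\infty(W)$ takes values in $[0,1]$ and equals one on the set $W/2$ of those points of $W$ at which $\dist(\cdot,\p W)$ exceeds half of its maximum over $W$. To bound this control, they propagate smallness for the Caffarelli--Silvestre extension of $\varphi$ along a chain of balls. This uses the three balls and bulk-boundary inequalities of \cite{RSc}, which rest on Carleman estimates.

Our purpose is to prove their theorem without these tools, in the following form.

\begin{thm}[Cost of approximation]\label{thm:cost}
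Let $\sigma>1$. There is a constant $C=C(n,s,W,\sigma)>1$ such that for all $h\in H^1_0(Q)$ and $\epsilon>0$ some $f\in L^2(I,C_c^\infty(W))$ satisfies
\begin{equation}\label{eq:cost}
\begin{split}
&\|h-P_sf\|_{L^2(Q)}\leq\epsilon,\\
&\|f\|_{L^2(W\times I)}\leq C\exp\big(C\|h\|_{H^1(Q)}^\sigma\epsilon^{-\sigma}\big)\|h\|_{H^1(Q)}.
\end{split}
\end{equation}
Moreover, $\J$ has a unique minimizer $\hat v$, and one may take $f=-\eta^2(-\D)^s\hat\varphi$, where $\hat\varphi$ solves \eqref{eq:dual} with $v=\hat v$.
\end{thm}

Any fixed choice of $\sigma$, say $\sigma=2$, gives \cite[Theorem 1]{RS}. There the exponent is an unspecified number depending on $n,s,W$, and the bound has $1+\|h\|_{H^1(Q)}^\sigma$ in place of $\|h\|_{H^1(Q)}^\sigma$. Since $W$ can always be shrunk to a ball, its boundedness plays no role in \eqref{eq:cost}.

The proof consists of three observations:
\begin{itemize}
\item[(i)] A control $f$ acts in $Q$ as the source $K*f$, where $K(x)=c_{n,s}|x|^{-n-2s}$. It therefore suffices to approximate a given source by $K*f$ at each fixed time.
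\item[(ii)] If $p$ is a polynomial, then $K(x)p(x/|x|^2)=q(\p)K(x)$ for a polynomial $q$ whose coefficients are no larger in $\ell^1$ than those of $p$.
\item[(iii)] If $\rho$ is a narrow bump at the origin, then $q(\p)K$ is close to $K*q(\p)\rho$ away from the origin. So with the origin placed in $W$, polynomial approximation produces a control.
\end{itemize}
The only result on partial differential equations that we quote is the existence theorem which is needed to define $P_s$. The functional $\J$ is not used in proving \eqref{eq:cost}; the assertion about its minimizer is deduced afterwards.

The qualitative ideas behind (ii) and (iii) are known. The use of the inversion $x\mapsto x/|x|^2$ in uniqueness questions for such kernels goes back to M.~Riesz \cite{Riesz}. The existence of $q$ in (ii), without bounds, is \cite[Lemma 2.2]{IM} of Ilmavirta and M\"onkk\"onen, who combine it with the density of polynomials to prove unique continuation for Riesz potentials; see also \cite{BS} for a recent elementary uniqueness proof. Krylov \cite{Krylov} proved the density of potentials of exterior sources using mollified point masses and iterated Laplacians of the kernel. On the quantitative side, the closest work is that of Garc\'ia-Ferrero and R\"uland \cite{GFR}. They avoid the extension for the one-dimensional fractional Laplacian, and for operators built from it, by combining moment estimates or branch cut arguments with quantitative analytic continuation. What we add is the coefficient bound in (ii) and its direct use in constructing controls, which works in all dimensions and requires no continuation argument.

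Section \ref{sec:prelim} fixes the notation and explains (i). In Section \ref{sec:stat} we carry out (ii) and (iii). Theorem \ref{thm:cost} is proved in Section \ref{sec:proof}, and Section \ref{sec:ext} comments on other operators.

\section{Notation and Well-Posedness}\label{sec:prelim}

Data and solutions are real valued, and functions on $B_1$ or $W$ are extended by zero. Convolutions, $\nabla$ and $(-\D)^s$ act in the space variable. We fix $\psi\in C_c^\infty(B_1)$ with $\psi\geq0$ and $\int\psi=1$, and put $\psi_\tau=\tau^{-n}\psi(\cdot/\tau)$. Constants $C$ may change from line to line. They depend only on $n,s,W$ and on the parameters $m,\sigma$ where these occur.

Let $V$ be the closure of $C_c^\infty(B_1)$ in $H^s(\R^n)$, and let $L=\p_t+(-\D)^s$. The symmetric form $a(w,w')=((-\D)^{s/2}w,(-\D)^{s/2}w')_{L^2(\R^n)}$ is nonnegative, and $a(w,w)+\|w\|_{L^2}^2$ is comparable to $\|w\|_V^2$. Hence, by the theorem of J.-L.~Lions \cite[Theorem 10.9]{Brezis}, for each $F\in L^2(Q)$ there is exactly one $w\in L^2(I,V)\cap H^1(I,V^*)$ with $Lw=F$ in $Q$ and $w(\cdot,-1)=0$. We denote it by $SF$; sources defined on a larger set are first restricted to $Q$. Testing with $w$ gives $\frac12\|w(\cdot,t)\|_{L^2}^2\leq\|F\|_{L^2(Q)}\|w\|_{L^2(Q)}$, and integration over $t\in I$ yields
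\begin{equation}\label{eq:energy}
\|SF\|_{L^2(Q)}\leq4\|F\|_{L^2(Q)}.
\end{equation}
Problem \eqref{eq:dual} is solved by reversing time, and integration by parts in $t$ shows that $\varphi=S^*v$.

Let $K(x)=c_{n,s}|x|^{-n-2s}$ be the kernel in the singular integral formula for $(-\D)^s$. Away from the support of a function $w$, that formula reads
\begin{equation}\label{eq:kernel}
(-\D)^sw=-K*w.
\end{equation}
As in \cite{RS}, the solution of \eqref{eq:main} is $u=f-S((-\D)^sf)$. Thus
\begin{equation}\label{eq:P}
P_sf=S(K*f).
\end{equation}

\section{Approximation by Exterior Potentials}\label{sec:stat}

In view of \eqref{eq:energy} and \eqref{eq:P}, the main task is to prove the following statement, in which time does not appear.

\begin{prop}\label{prop:stat}
Let $m,N\geq1$ be integers. There is a linear map $T_N:H^m(\R^n)\to C_c^\infty(W)$ with finite-dimensional range such that
\[
\|F-K*T_NF\|_{L^2(B_1)}\leq CN^{-m}\|F\|_{H^m},\qquad
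\|T_NF\|_{L^2(W)}\leq(CN)^{CN}\|F\|_{H^m},
\]
where $C=C(n,s,W,m)$.
\end{prop}

We begin with observation (ii). Write $x^*=x/|x|^2$, and let $|p|_1$ be the sum of the absolute values of the coefficients of a polynomial $p$ on $\R^n$.

\begin{lem}\label{lem:alg}
There is a linear map $p\mapsto q$ on real polynomials such that $\deg q\leq2\deg p$, $|q|_1\leq|p|_1$ and
\[
K(x)p(x^*)=q(\p)K(x)\qquad\mbox{for } x\neq0.
\]
\end{lem}

\begin{proof}
Put $G_{\alpha,k}(x)=x^\alpha|x|^{-2k}K(x)$ and $b_k=n+2s+2k$. Differentiating $|x|^{-b_k}$ gives
\begin{equation}\label{eq:rec}
G_{0,k+1}=\frac{\D G_{0,k}}{b_k(2s+2k+2)},\qquad
G_{\alpha+e_j,k+1}=\frac{\alpha_jG_{\alpha-e_j,k}-\p_jG_{\alpha,k}}{b_k},
\end{equation}
where the term with $\alpha-e_j$ is absent if $\alpha_j=0$. We claim that for $|\alpha|\leq k$
\[
G_{\alpha,k}=q_{\alpha,k}(\p)K\quad\mbox{with}\quad\deg q_{\alpha,k}\leq2k,\quad|q_{\alpha,k}|_1\leq1.
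\]
For $k=0$ take $q_{0,0}=1$. If the claim holds for $k$, then \eqref{eq:rec} provides polynomials of degree at most $2k+2$ for all multi-indices of length at most $k+1$. Their norms are at most $n/b_k\leq1$ in the first formula and at most $(k+1)/b_k\leq1$ in the second. This proves the claim. Since $K(x)(x^*)^\alpha=G_{\alpha,|\alpha|}(x)$, we can map $p(z)=\sum p_\alpha z^\alpha$ to $q=\sum p_\alpha q_{\alpha,|\alpha|}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stat}]
Translate the coordinates so that $0\in W$, and let $B$ be the translated unit ball. Choose $d\in(0,1)$ so small that $B_{2d}\subset W$ and $B+B_d\subset B_{1/d}$. Then $B+B_d$ lies in the annulus $A=\{d<|x|<1/d\}$, which $x\mapsto x^*$ maps onto itself. The construction will be linear in $F$, so in the estimates we assume $\|F\|_{H^m}=1$.

\medskip
\emph{Step 1: Polynomial approximation.}
Fix $\chi\in C_c^\infty(\R^n\setminus\{0\})$ with $\chi=1$ on $A$, and put $\Phi(z)=\chi(z)F(z^*)/K(z^*)$. Then $F(x)=K(x)\Phi(x^*)$ on $A$, and $\|\Phi\|_{H^m}\leq C$ by the chain rule. We need a classical estimate of Jackson type together with a bound on the coefficients. Both follow by truncating the Fourier inversion formula: let $R=dN/3$ and
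\[
p(z)=(2\pi)^{-n/2}\int_{|\xi|\leq R}\widehat\Phi(\xi)\sum_{k=0}^{N-1}\frac{(iz\cdot\xi)^k}{k!}\,d\xi .
\]
This is a real polynomial of degree less than $N$. By Plancherel's theorem the frequencies $|\xi|>R$ contribute at most $CN^{-m}$ to $\Phi$ in $L^2$, and $\int_{|\xi|\leq R}|\widehat\Phi|\leq CN^{n/2}$ by Cauchy--Schwarz. For $z\in A$ and $|\xi|\leq R$ we have $|z\cdot\xi|\leq N/3$, so the sum differs from $e^{iz\cdot\xi}$ by at most $(N/3)^N/N!\leq(e/3)^N$. Its coefficients as a polynomial in $z$ are $(i\xi)^\alpha/\alpha!$, and their absolute values add up to at most $e^{nR}$. Therefore
\[
\|\Phi-p\|_{L^2(A)}\leq CN^{-m}+CN^{n/2}(e/3)^N\leq CN^{-m},\qquad
|p|_1\leq CN^{n/2}e^{nR}\leq e^{CN}.
\]
Let $q$ be given by Lemma \ref{lem:alg}, and put $G(x)=K(x)p(x^*)=q(\p)K(x)$. As $K$ and the Jacobian of the inversion are bounded on $A$, we obtain
\begin{equation}\label{eq:G}
\|F-G\|_{L^2(A)}\leq CN^{-m},\qquad\deg q<2N,\qquad|q|_1\leq e^{CN}.
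\end{equation}

\medskip
\emph{Step 2: The control.}
We use a standard bump function with controlled derivatives (cf.\ \cite[Section 1.3]{Hormander}). Let $r=dN^{-m}$ and $\tau=r/(2N)$, and let $\rho$ be the convolution of $2N$ copies of $\psi_\tau$. Then $\rho\in C_c^\infty(B_r)$, $\rho\geq0$ and $\int\rho=1$. Define
\[
T_NF=q(\p)\rho\in C_c^\infty(W).
\]
This is a combination of the finitely many functions $\p^\beta\rho$ with $|\beta|<2N$. To estimate these, put each derivative on a different factor of $\rho$. At least one factor remains undifferentiated, so Young's inequality gives
\[
\|\p^\beta\rho\|_{L^2}\leq\|\nabla\psi_\tau\|_{L^1}^{|\beta|}\|\psi_\tau\|_{L^2}\leq(C/\tau)^{2N+n/2}\leq(CN)^{CN}.
\]
Together with $|q|_1\leq e^{CN}$ this proves the bound for $\|T_NF\|_{L^2}$.

Finally, $x-y\in A$ for $x\in B$ and $y\in B_r$, and $K$ is smooth on $A$. Integrating by parts, we get $K*T_NF=G*\rho$ on $B$. By Minkowski's inequality and \eqref{eq:G},
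\begin{align*}
\|F-K*T_NF\|_{L^2(B)}&\leq\|F-F*\rho\|_{L^2(\R^n)}+\|(F-G)*\rho\|_{L^2(B)}\\
&\leq r\|\nabla F\|_{L^2(\R^n)}+\|F-G\|_{L^2(A)}\leq CN^{-m}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:cost}}\label{sec:proof}

The theorem is the combination of two lemmas. In the first we smooth the target and apply Proposition \ref{prop:stat} to the source which generates it. In the second we compare the variational control with the one just constructed.

\begin{lem}[Explicit control]\label{lem:explicit}
Let $\sigma>1$, $h\in H^1_0(Q)$ and $\epsilon>0$. Then \eqref{eq:cost} holds for some $f\in L^2(I,C_c^\infty(W))$.
\end{lem}

\begin{proof}
We may assume that $M=\|h\|_{H^1(Q)}>0$. Fix an integer $m\geq1$ with $\kappa:=1+3/m<\sigma$.

\medskip
\emph{Step 1: Smoothing the target.}
The zero extension of $h$ belongs to $H^1(\R^{n+1})$. For $\delta\in(0,1]$ put
\[
g(x,t)=(\psi_\delta*h)((1+\delta)x,t)=\int\psi(y)\,h(x+\delta(x-y),t)\,dy.
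\]
Since $\psi_\delta*h(\cdot,t)\in C_c^\infty(B_{1+\delta})$, we have $g(\cdot,t)\in C_c^\infty(B_1)$. Since $h\in H^1_0(I,L^2(B_1))$, it follows that $g\in H^1_0(I,V)$. Hence $g=S(Lg)$ by uniqueness. Moreover,
\begin{equation}\label{eq:g}
\|h-g\|_{L^2(Q)}\leq2\delta M,\qquad\|Lg\|_{L^2(I,H^m(\R^n))}\leq C\delta^{-m-2}M.
\end{equation}
For the first bound we may assume by density that $h\in C_c^\infty(Q)$. For $x,y\in B_1$ we then have
\[
|h(x+\delta(x-y),t)-h(x,t)|\leq2\delta\int_0^1|\nabla h(x+\theta\delta(x-y),t)|\,d\theta .
\]
The map $x\mapsto x+\theta\delta(x-y)$ has Jacobian at least one, so the bound follows from Minkowski's inequality. For the second bound, use $\|Lg\|_{H^m}\leq\|\p_tg\|_{H^m}+\|g\|_{H^{m+2}}$ at each time and let all space derivatives fall on $\psi_\delta$.

\medskip
\emph{Step 2: Choice of the parameters.}
Define $f(\cdot,t)=T_N(Lg(\cdot,t))$. As $T_N$ is bounded and has finite-dimensional range, $f$ is a finite sum of products of a function in $L^2(I)$ and a function in $C_c^\infty(W)$. By \eqref{eq:P} we have $g-P_sf=S(Lg-K*f)$. Thus \eqref{eq:energy}, \eqref{eq:g} and Proposition \ref{prop:stat} give
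\[
\|h-P_sf\|_{L^2(Q)}\leq C(\delta+N^{-m}\delta^{-m-2})M,\qquad
\|f\|_{L^2(W\times I)}\leq(CN)^{CN}\delta^{-m-2}M.
\]
Take $\delta=N^{-1/\kappa}$, so that $N^{-m}\delta^{-m-2}=\delta$. The error is then at most $C_0N^{-1/\kappa}M$, which is at most $\epsilon$ for $N=\lceil(C_0M/\epsilon)^\kappa\rceil$. Since $\delta^{-m-2}\leq N^m$ and $\sigma/\kappa>1$, we conclude that
\[
\|f\|_{L^2(W\times I)}\leq\exp(CN^{\sigma/\kappa})M\leq C\exp\big(C(M/\epsilon)^\sigma\big)M.\qedhere
\]
\end{proof}

It remains to prove the last sentence of Theorem \ref{thm:cost}. This is the usual convex duality argument, as in \cite{FZ,RS}, with Lemma \ref{lem:explicit} supplying the lower bound for $\J$.

\begin{lem}[Variational control]\label{lem:var}
In the setting of Lemma \ref{lem:explicit}, the functional $\J$ has a unique minimizer $\hat v$. With $\hat\varphi=S^*\hat v$, the function $f=-\eta^2(-\D)^s\hat\varphi$ belongs to $L^2(I,C_c^\infty(W))$ and satisfies \eqref{eq:cost}.
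\end{lem}

\begin{proof}
All norms in this proof are $L^2$ norms. Define the bounded operator $E:L^2(W\times I)\to L^2(Q)$ by $Ew=S(K*(\eta w))$. Since $K$ is even, \eqref{eq:kernel} gives $E^*v=\eta\,(K*S^*v)=-\eta(-\D)^s\varphi$, so that
\[
\J(v)=\tfrac12\|E^*v\|^2+\epsilon\|v\|-(h,v).
\]
Let $f_0$ be the control from Lemma \ref{lem:explicit} for the set $W/2$ and the error $\epsilon/2$. Then $Ef_0=P_sf_0$, and writing $(h,v)=(h-Ef_0,v)+(f_0,E^*v)$ we find
\begin{equation}\label{eq:lower}
\J(v)\geq\tfrac12\|E^*v\|^2-\|f_0\|\|E^*v\|+\tfrac\epsilon2\|v\|\geq\tfrac\epsilon2\|v\|-\tfrac12\|f_0\|^2.
\end{equation}
Applied to arbitrary targets and errors, the same lemma shows that $E$ has dense range, so $E^*$ is injective. Hence $\J$ is continuous, coercive and strictly convex, and it has a unique minimizer $\hat v$.

The function $f=\eta E^*\hat v=\eta^2(K*\hat\varphi)$ lies in $L^2(I,C_c^\infty(W))$, because $K$ is smooth away from the origin. From $\J(\hat v)\leq\J(0)=0$ and the first inequality in \eqref{eq:lower} we obtain $\|f\|\leq\|E^*\hat v\|\leq2\|f_0\|$, which is the bound on the cost. Finally, $P_sf=EE^*\hat v$, and for every $v\in L^2(Q)$ minimality gives
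\[
0\leq\lim_{\mu\downarrow0}\frac{\J(\hat v+\mu v)-\J(\hat v)}{\mu}\leq(P_sf-h,v)+\epsilon\|v\|.
\]
The choice $v=h-P_sf$ yields $\|h-P_sf\|\leq\epsilon$.
\end{proof}

This completes the proof of Theorem \ref{thm:cost}.

\section{Remarks on More General Operators}\label{sec:ext}

Parabolicity entered Lemma \ref{lem:explicit} only through the solution operator $S$ and its boundedness. For $L=\p_t^2+(-\D)^s$ with zero Cauchy data, $S$ is again well defined \cite[Theorem 10.14]{Brezis} and bounded on $L^2(Q)$. If $h\in H^2_0(Q)$, then $g\in H^2_0(I,V)$ and \eqref{eq:g} holds with $M=\|h\|_{H^2(Q)}$. The same proof therefore gives \eqref{eq:cost} for the fractional wave equation, with $H^2$ in place of $H^1$. This recovers the estimate for that equation in \cite[Section 5]{RS}, with any $\sigma>1$.

On the other hand, Lemma \ref{lem:alg} uses the exact form of $K$. Our argument does not cover the fractional powers of variable coefficient operators which are also discussed in \cite[Section 5]{RS}.

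\end{document}
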